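\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hn}{\mathcal{H}_N}
\newcommand{\Hc}{\mathcal{H}_C}
\newcommand{\Hv}{\mathcal{H}_{\mathcal V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

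\begin{document}

\title{On the Hopf Algebras of\\ Equivariant Lie Group Integrators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Munthe-Kaas and Wright constructed a Hopf algebra $\Hn$ of ordered forests whose characters give Lie group integrators, and embedded in it the Butcher--Connes--Kreimer Hopf algebra $\Hc$. Both results are strengthened here. A Hopf subalgebra $\Hv\subseteq\Hn$ is attached to every nontrivial variety $\V$ of Lie algebras, with $\Hc$ and $\Hn$ as the two extreme cases. Different varieties give different subalgebras, each is isomorphic to a shuffle Hopf algebra, and every inclusion between them splits. It is then shown that the character group of $\Hn$ is the group of \emph{all} formal integrators on connected Lie groups that commute with homomorphisms and translations. Locality and continuity are not assumed. The same holds for $\Hv$ on the simply connected nilpotent groups of $\V$, where the abelian case is the characterization of B-series by affine equivariance.
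\end{abstract}

% ===========================================================================
\section{Introduction}
% ===========================================================================

The use of rooted trees to organize the iterated derivatives of a vector field goes back to Cayley in 1857. In 1972 Butcher~\cite{Bu72} built from them an algebraic theory of integration methods, and the coordinate ring of his group reappeared in 1998, in the work of Connes and Kreimer~\cite{CK}, as the Hopf algebra $\Hc$ of unordered forests. Foissy~\cite{Fo} and Chapoton~\cite{Ch} proved that the corresponding Lie algebra is free, so that $\Hc$ is isomorphic to a shuffle Hopf algebra. A description of B-series that does not mention trees came much later. Munthe-Kaas and Verdier~\cite{MV} showed that locality and equivariance under invertible affine maps lead to the larger class of aromatic series. McLachlan, Modin, Munthe-Kaas and Verdier~\cite{MMMV} then proved that B-series are singled out by equivariance under all affine maps, and Laurent and Munthe-Kaas~\cite{LM} obtained analogous results for orthogonal maps. These characterizations all concern vector spaces.

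On Lie groups, the methods of Crouch and Grossman~\cite{CG} and of Munthe-Kaas~\cite{MK98}, together with the order theory of Owren and Marthinsen~\cite{OM}, led to series indexed by ordered trees. Munthe-Kaas and Wright~\cite{MW} constructed the Hopf algebra $\Hn$ governing their composition and an injective homomorphism $\Omega\colon\Hc\to\Hn$. Their construction was later derived from the free post-Lie algebra~\cite{ML,ELM}. The dual of $\Hn$ is a free algebra~\cite{GL}, and an isomorphism of $\Hn$ with a shuffle Hopf algebra is described by Ebrahimi-Fard and Rahm~\cite{ER}. Recently Yu, Gao and Manchon~\cite{YGM} extended $\Omega$ to a commutative square involving multi-indices, and planar aromatic trees were introduced in~\cite{Ra,BMV}. In this literature one starts from a series, or from a given family of schemes. To our knowledge it has not been determined which integrators on Lie groups possess a Lie--Butcher series.

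The aim of this paper is to answer that question, and to place $\Omega$ in a family of embeddings that records the Lie identities of the underlying group. Section~\ref{s:prelim} recalls forests and elementary differentials. In Section~\ref{s:hopf} we construct a Hopf algebra $\Hv$ for each variety of Lie algebras and determine its structure (Theorem~\ref{t:hopf}). We also show that it gives the exact order conditions on the powers of a fixed group. In Section~\ref{s:equi} we prove that the characters of $\Hn$ are exactly the equivariant integrators, with a corresponding statement for each $\Hv$ (Theorem~\ref{t:equi}).

The notion of equivariance, and the idea of removing graphs with cycles by projecting onto a subsystem, are taken from~\cite{MMMV}. The use of classical invariant theory follows~\cite{MV}, but it cannot be applied in the same way, since a general Lie group has few automorphisms. We use it only on the general linear groups, after the series has been found on free nilpotent groups. A further ingredient, Lemma~\ref{l:jet}, derives locality from equivariance by a purely algebraic argument.

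% ===========================================================================
\section{Algebras of forests and vector fields}\label{s:prelim}
% ===========================================================================

\subsection{The algebra of ordered forests}

Fix a finite nonempty set $\I$ of colors. Let $N$ be the real vector space spanned by the ordered forests of ordered colored rooted trees. Under concatenation it is the free associative algebra on the trees, with the empty forest $\one$ as unit. The \emph{order} $|\omega|$ of a forest is its number of nodes and the \emph{degree} $\#\omega$ is its number of trees. The word ``graded'' and subscripts such as $N_{\le n}$ refer to the order. The map $B_i^+$ joins the trees of a forest to a new root of color $i$. Thus the span of the trees is $\bigoplus_iB_i^+(N)$.

Let $L\subset N$ be the free Lie algebra on the trees. Then $N=U(L)$, with counit $\epsilon$ and cocommutative coproduct $\delta a=\sum a_{(1)}\otimes a_{(2)}$. The left grafting $a[b]$ attaches each tree of $a$ to the left side of a node of $b$, in all possible ways, keeping the order of trees attached to the same node. It is related to the Grossman--Larson product $*$ by the following identities~\cite{MW,ELM}:
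\begin{gather}
a[\one]=\epsilon(a)\one,\qquad a[bc]=\sum a_{(1)}[b]\,a_{(2)}[c],\qquad a[B_i^+b]=B_i^+(a*b),\label{e:graft}\\
a*b=\sum a_{(1)}\,(a_{(2)}[b]),\qquad (a*b)[c]=a[b[c]].\label{e:gl}
\end{gather}
For $x\in L$, the map $x[\,\cdot\,]$ is a derivation of concatenation that preserves $L$, and $x*b=xb+x[b]$. Induction on the degree therefore shows that $L$ generates the algebra $(N,*)$.

We use the results of~\cite{MW} in the following form. The triple $(N,*,\delta)$ is a connected graded Hopf algebra, and its graded dual is $\Hn$. The product of $\Hn$ is the shuffle and its coproduct is given by left cuts. The image of $\Omega\colon\Hc\to\Hn$ consists of the functionals whose value on a forest depends only on the underlying unordered forest.

\subsection{Elementary differentials on a Lie group}

All Lie groups are real, connected and of finite dimension. The Lie algebra $\g$ of $G$ consists of the left-invariant vector fields, so $U(\g)$ acts on smooth functions. Vector fields are identified with elements $f$ of $\X(G)=C^\infty(G,\g)$, the differential equation being $y'=yf(y)$. For $u\colon G\to U(\g)$ and a function $\psi$ we put $u[\psi](y)=(u(y)\psi)(y)$.

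Given $f=(f_i)_{i\in\I}$ in $\X(G)$, the elementary differentials $\F_f(a)\colon G\to U(\g)$ are defined by linearity and
\[
\F_f(\one)=1,\qquad \F_f(ab)=\F_f(a)\F_f(b),\qquad \F_f(B_i^+a)=\F_f(a)[f_i],
\]
where the product is pointwise. They map $L$ into $\X(G)$, and by~\cite[Section~2]{MW}
\begin{equation}\label{e:comp}
\F_f(a*b)[\psi]=\F_f(a)\big[\F_f(b)[\psi]\big].
\end{equation}

An \emph{affine map} $A\colon G\to G'$ is a homomorphism followed by a left translation. We write $dA$ for the differential of the homomorphism, and also for its extension to $U(\g)$. Fields $f\in\X(G)$ and $f'\in\X(G')$ are \emph{$A$-related} if $f'\circ A=dA\,f$. Since $u(\psi\circ A)=(dA(u)\psi)\circ A$ for $u\in U(\g)$, induction on the order gives, for related fields,
\begin{equation}\label{e:related}
\F_{f'}(a)\circ A=dA\,\F_f(a).
\end{equation}

\subsection{Lie--Butcher integrators}

Whenever we speak of integrators there is a single color. A character $\alpha$ of $\Hn$ is a group-like infinite series of forests. It can be written uniquely as a concatenation exponential $\alpha=\exp\big(\sum_{k\ge1}\ell_k\big)$ with $\ell_k\in L_k$. Its \emph{Lie--Butcher integrator} is the formal series
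\begin{equation}\label{e:LB}
\Phi_\alpha(y)=y\exp\Big(\sum_{k\ge1}h^k\F_f(\ell_k)(y)\Big).
\end{equation}
Taylor's formula gives $\psi\circ\Phi_\alpha=\F_{hf}(\alpha)[\psi]$. By~\eqref{e:comp}, a step with $\Phi_\alpha$ followed by a step with $\Phi_\beta$ is $\Phi_{\alpha*\beta}$. The exact flow corresponds to the $*$-exponential of the one-node tree.

% ===========================================================================
\section{Hopf algebras between $\Hc$ and $\Hn$}\label{s:hopf}
% ===========================================================================

\subsection{The Hopf algebra of a variety}

A \emph{variety} is the class of all real Lie algebras satisfying a given set of polynomial identities. In characteristic zero these identities may be taken multilinear~\cite{Ba}. We exclude the variety $\{0\}$. Every variety then lies between the variety $\Ab$ of abelian algebras and the variety $\Lie$ of all Lie algebras. We write $\Nil_c$ for the algebras that are nilpotent of class at most $c$, and $\V(W)$ for the free algebra in $\V$ on a vector space $W$.

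\begin{definition}
Let $J_\V\subset N$ be the smallest two-sided concatenation ideal that contains the values on $L$ of the identities of $\V$ and is stable under all $B_i^+$. Put
\[
Q_\V=N/J_\V,\qquad \Hv=\{\theta\in\Hn:\theta(J_\V)=0\},
\]
and let $P_\V$ be the image of $L$ in $Q_\V$.
\end{definition}

We omit the subscript on $J$, $Q$ and $P$ when the variety is fixed. The ideal $J$ is spanned by elements obtained from multilinear identities, evaluated on Lie monomials in trees, by concatenating with forests and adding roots. It is therefore homogeneous for both the order and the degree, and $\epsilon(J)=0$.

\begin{lemma}\label{l:ideal}
Let $W=\bigoplus_iB_i^+(N)/B_i^+(J)\cong\bigoplus_iB_i^+(Q)$.
\begin{enumerate}
\item[(i)] We have $P=\V(W)$, and $Q=U(P)$ under concatenation. Moreover $\delta J\subseteq J\otimes N+N\otimes J$.
\item[(ii)] The spaces $N[J]$, $J[N]$, $N*J$ and $J*N$ are contained in $J$.
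\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K$ be the Lie ideal of $L$ generated by the values of the identities and by the spaces $B_i^+(J)$. Then $NKN\subseteq J$. Also $B_i^+(NKN)\subseteq B_i^+(J)\subseteq K$, so minimality gives $NKN=J$. Hence $J$ is generated by primitive elements, and $Q=U(L/K)$. By construction $L/K=\V(W)$.

(ii) Let $J'$ be the set of $b\in J$ such that $x[b]\in J$ for all $x\in L$. Since $x[\,\cdot\,]$ is a derivation preserving $L$, the set $J'$ is a concatenation ideal containing the values of the multilinear identities. For $b\in J'$ we have
\[
x[B_i^+b]=B_i^+(xb+x[b])\in J,
\]
so $J'$ is stable under $B_i^+$. Thus $J'=J$, and $J$ is stable under $x[\,\cdot\,]$ and under $x*(\,\cdot\,)$. As $L$ generates $(N,*)$, we obtain $N[J]\subseteq J$ and $N*J\subseteq J$.

We prove $J[\omega]\subseteq J$ and $J*\omega\subseteq J$ by induction on $|\omega|$. The first inclusion implies the second, by~\eqref{e:gl} and (i). For the first, use the three formulae in~\eqref{e:graft}. We have $J[\one]=0$. If $\omega=\omega'\omega''$ with nonempty factors, then $J[\omega]\subseteq J[\omega']N+NJ[\omega'']\subseteq J$. If $\omega=B_i^+\omega'$, then $J[\omega]=B_i^+(J*\omega')\subseteq J$.
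\end{proof}

By the \emph{shuffle Hopf algebra} on a graded alphabet we mean the span of the words, with the shuffle product and the deconcatenation coproduct.

\begin{theorem}\label{t:hopf}
Let $\V$ and $\V'$ be varieties of Lie algebras.
\begin{enumerate}
\item[(i)] $\Hv$ is a graded Hopf subalgebra of $\Hn$, with $\HH_\Ab=\Omega(\Hc)$ and $\HH_\Lie=\Hn$.
\item[(ii)] $\Hv\subseteq\HH_{\V'}$ if and only if $\V\subseteq\V'$.
\item[(iii)] If $\V\subseteq\V'$, there are graded alphabets $Y\subseteq Y'$ and a graded Hopf isomorphism from $\HH_{\V'}$ to the shuffle Hopf algebra on $Y'$ that carries $\Hv$ onto the shuffle Hopf algebra on $Y$. In particular, the inclusion has a left inverse that is a graded Hopf algebra homomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{l:ideal}, $(Q,*,\delta)$ is a connected graded quotient bialgebra of $(N,*,\delta)$, and hence a quotient Hopf algebra. Its graded dual is $\Hv$. Clearly $J_\Lie=0$. The differences of forests with the same underlying unordered forest span an ideal that contains $[L,L]$ and is stable under the $B_i^+$. Each such difference is a sum of exchanges of adjacent trees or branches, so it lies in $J_\Ab$. Hence these differences span $J_\Ab$, and $\HH_\Ab=\Omega(\Hc)$.

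(ii) If $\V\subseteq\V'$ then $J_{\V'}\subseteq J_\V$. Conversely, this inclusion makes $P_\V$ a quotient of $P_{\V'}$, so $P_\V\in\V'$. Since $\Ab\subseteq\V$, the space $W$ embeds in $Q$. The isomorphism $W\cong\bigoplus_iB_i^+(Q)$ then shows inductively that $W$ is nonzero in every positive order. Thus $P_\V$ is a free algebra of infinite rank in $\V$, and it satisfies no identities other than those of $\V$. Therefore $\V\subseteq\V'$.

(iii) We first show that $(Q,*)$ is a free algebra. Let $Q^{(j)}$ be the part of degree $j$, so that $Q^{(1)}=W$. Grafting makes each $Q^{(j)}$ a graded left module over $(Q,*)$. By~\eqref{e:graft} the module $W$ is free on the one-node trees, as was observed for $\Ab$ by Chapoton and Livernet~\cite{CL}. For any module $M$, the bijection $a\otimes m\mapsto\sum a_{(1)}\otimes a_{(2)}m$ shows that $Q\otimes M$ is free under the diagonal action. Hence $W^{\otimes j}$ is free for $j\ge1$.

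Concatenation is a surjective module map $W^{\otimes j}\to Q^{(j)}$. By Lemma~\ref{l:ideal}(i), its kernel is spanned by the elements $r(w_1,\dots,w_j)$ with $w_l\in W$, where $r$ runs through the multilinear associative polynomials that vanish on the generators of $U(\V(\R^j))$. Regard each $r$ as an element of the group algebra $\R S_j$, acting on $W^{\otimes j}$ by permuting the factors. These elements are closed under renaming the variables, so they form a right ideal. By Maschke's theorem it equals $\varepsilon\,\R S_j$ for an idempotent $\varepsilon$, and the kernel is $\varepsilon W^{\otimes j}$. Since $\delta$ is cocommutative, $\varepsilon$ commutes with the diagonal action. Consequently $Q^{(j)}\cong(1-\varepsilon)W^{\otimes j}$ is a graded projective module.

By~\eqref{e:gl}, for $b\in Q^{(j)}$ the difference $a*b-a[b]$ contains only terms of degree greater than $j$. The augmentation ideal $Q^+$ is therefore filtered by the left ideals $\bigoplus_{l\ge j}Q^{(l)}$, with the projective modules $Q^{(j)}$ as successive quotients. Each step splits, and the filtration is finite in each order, so $Q^+$ is graded projective. Over a connected graded algebra such a module is free, on any graded complement $Z$ of $Q^+*Q^+$ in $Q^+$. Thus $*\colon Q\otimes Z\to Q^+$ is bijective, and by iteration $(Q,*)$ is the tensor algebra $T(Z)$. Since $P$ generates $(Q,*)$, we may choose $Z\subseteq P$. Then $Q=T(Z)$ as a Hopf algebra with primitive generators.

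Now let $\pi\colon Q_{\V'}\to Q_\V$ be the projection, which maps $P_{\V'}$ onto $P_\V$. Lifting $Z$ to $P_{\V'}$ defines a graded Hopf homomorphism $s$ with $\pi s=\mathrm{id}$. The space $s(Z)$ embeds in $Q_{\V'}^+/(Q_{\V'}^+*Q_{\V'}^+)$. Extend it to a complement of the products by adjoining homogeneous primitive elements $z$, and replace each $z$ by $z-s\pi z$. This changes $z$ only modulo $s(Z)$ and products. We obtain $Q_{\V'}=T(s(Z)\oplus Z')$ with $Z'$ primitive and $\pi(Z')=0$. Taking graded duals proves (iii).
\end{proof}

For example, the nilpotent varieties refine the embedding of~\cite{MW} to a strictly increasing chain of split inclusions
\[
\Omega(\Hc)=\HH_{\Nil_1}\subsetneq\HH_{\Nil_2}\subsetneq\HH_{\Nil_3}\subsetneq\cdots.
\]
Its union is $\Hn$, because $J_{\Nil_c}$ vanishes in orders up to $c$.

\subsection{Order conditions}

From now on there is one color, unless stated otherwise. If $\g\in\V$, the kernel of $\F_f$ is an ideal that contains the identities and is stable under $B^+$. Thus $\F_f$ is defined on $Q_\V$. Formula~\eqref{e:LB}, with $\ell_k\in(P_\V)_k$, then defines an integrator on $G$ for each character of $\Hv$. The next lemma shows that no further relations hold in general.

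\begin{lemma}\label{l:real}
Let $\g\in\V$, and let $\rho\colon P\to\g$ be a Lie homomorphism that is injective on $P_{\le n}$. Then there is an $f\in\X(G)$ with $\F_f(x)(e)=\rho(x)$ for all $x\in P_{\le n}$.
\end{lemma}

\begin{proof}
Extend $\rho$ to $Q=U(P)\to U(\g)$. By the Poincar\'e--Birkhoff--Witt theorem it is injective on $Q_{\le n}$. Since a finite jet at the identity $e$ can be prescribed freely, there is an $f$ with
\[
(\rho(b)f)(e)=\rho(B^+b),\qquad b\in Q_{\le n}.
\]
We show by induction on the order that $\F_f(b)(e)=\rho(b)$ on $Q_{\le n}$. Both sides are multiplicative, and for a tree we have $\F_f(B^+b)(e)=(\rho(b)f)(e)=\rho(B^+b)$.
\end{proof}

\begin{proposition}\label{p:order}
Let $G$ have positive dimension and let $\V$ be the variety generated by $\g$. Two characters of $\Hn$ give integrators that agree modulo $h^{n+1}$ for all vector fields on all powers $G^m$ if and only if they agree on $\Hv$ in orders up to $n$.
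\end{proposition}

\begin{proof}
The second condition says that the concatenation logarithms of the characters have the same image in $P_{\le n}$. This is sufficient, because $\F_f$ factors through $Q$. For the converse, a nonzero element of $P=\V(W)$ is a Lie polynomial that is not an identity of $\g$, so some homomorphism $P\to\g$ does not annihilate it. Finitely many of these combine to a homomorphism $P\to\g^m$ that is injective on $P_{\le n}$. Now apply Lemma~\ref{l:real}.
\end{proof}

There are thus exactly $p_n=\dim P_n$ independent conditions of order $n$. Lemma~\ref{l:ideal}(i) determines these numbers recursively, since $W$ has the generating series $w(z)=z\prod_n(1-z^n)^{-p_n}$. For the Heisenberg group we have $\V=\Nil_2$ and $P=W\oplus\Lambda^2W$, so that $\sum p_nz^n=w(z)+\frac12\big(w(z)^2-w(z^2)\big)$. The first values are shown in Table~\ref{tab:dim}.

\begin{table}[ht]
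\centering
\begin{tabular}{c|rrrrrr}
\hline
$n$&1&2&3&4&5&6\\ \hline
$\Ab$&1&1&2&4&9&20\\
$\Nil_2$&1&1&3&7&20&55\\
$\Lie$&1&1&3&8&25&75\\ \hline
\end{tabular}
\caption{The number of independent conditions of order $n$. The first and last rows are the known counts for Runge--Kutta methods and for general Lie group methods.}\label{tab:dim}
\end{table}

% ===========================================================================
\section{Equivariant integrators}\label{s:equi}
% ===========================================================================

\subsection{Integrators and affine maps}

\begin{definition}\label{d:int}
An \emph{integrator} on a class $\C$ of Lie groups assigns to each $G\in\C$, $f\in\X(G)$ and $y\in G$ a formal series
\[
\Phi(y)=y\exp\Big(\sum_{k\ge1}h^k\phi^G_k(f)(y)\Big),
\]
where $f\mapsto\phi^G_k(f)(y)$ is the diagonal of a symmetric $k$-linear map $\X(G)^k\to\g$. It is \emph{equivariant} if
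\[
\phi^{G'}_k(f')\circ A=dA\,\phi^G_k(f)\qquad\text{for all }k,
\]
whenever $A\colon G\to G'$ is an affine map between groups in $\C$ and $f$, $f'$ are $A$-related.
\end{definition}

Since $A(y\exp x)=A(y)\exp(dA\,x)$, equivariance means that $A$ carries numerical trajectories of $f$ to numerical trajectories of $f'$. The coefficients are not required to be local, continuous in $f$, or smooth in $y$.

The definition covers the Taylor expansion of any one-step method $y\mapsto\Psi(hf)(y)$ with $\Psi(0)=\mathrm{id}$, provided that $t\mapsto\Psi(t_1f_1+\dots+t_rf_r)(y)$ is defined and smooth near $t=0$ for all $f_1,\dots,f_r$ and $y$. Indeed, each Taylor coefficient is then a homogeneous polynomial on every finite-dimensional space of vector fields, and can be polarized.

A \emph{matrix group} is a Lie group with a faithful finite-dimensional representation. Let $\mathcal N(\V)$ be the class of simply connected nilpotent groups whose Lie algebra belongs to $\V$.

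\begin{theorem}\label{t:equi}
The map $\alpha\mapsto\Phi_\alpha$ is a bijection
\begin{enumerate}
\item[(i)] from the characters of $\Hn$ to the equivariant integrators on all connected Lie groups, and also to the equivariant integrators on all connected matrix groups;
\item[(ii)] from the characters of $\Hv$ to the equivariant integrators on $\mathcal N(\V)$, for every variety $\V$.
\end{enumerate}
In each case the product of characters corresponds to composition of integrators.
\end{theorem}

The class $\mathcal N(\Ab)$ consists of the vector spaces. This case of (ii) is the theorem of~\cite{MMMV}, which is formulated there for smooth maps on compactly supported vector fields.

The proof occupies the next three subsections. A \emph{natural family of degree $k$} on $\C$ is a family of symmetric $k$-linear maps $p_G\colon\X(G)^k\to\g$ such that
\begin{equation}\label{e:nat}
p_{G'}(f'_1,\dots,f'_k)=dA\,p_G(f_1,\dots,f_k)
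\end{equation}
whenever $A\colon G\to G'$ is a homomorphism and $f_j$, $f_j'$ are $A$-related for each $j$. Linear combinations of related fields are related. Therefore the polarization of $f\mapsto\phi_k^G(f)(e)$ is a natural family for every equivariant integrator. By~\eqref{e:related}, so is the polarization $p^\ell$ of $f\mapsto\F_f(\ell)(e)$, for $\ell\in(P_\V)_k$ and groups with Lie algebra in $\V$.

\subsection{Dependence on finite jets}

All the classes in Theorem~\ref{t:equi} are closed under finite products. This alone forces locality.

\begin{lemma}\label{l:jet}
Let $p$ be a natural family of degree $k$ on a class closed under finite products. Then $p_G(f_1,\dots,f_k)$ depends only on the $(k-1)$-jets of the $f_j$ at $e$.
\end{lemma}

\begin{proof}
By symmetry and multilinearity, it suffices to show that the value is zero when the $(k-1)$-jet of $f_1$ vanishes. By Taylor's formula and a cutoff, $f_1$ is then a finite sum of fields $\psi_1\cdots\psi_k\,g$, with $g\in\X(G)$ and smooth scalar functions satisfying $\psi_l(e)=0$. We may assume that there is one such term.

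Let $G'=G^{k+1}$, with coordinates $y_0,\dots,y_k$, and let $\iota_l\colon\g\to\g^{k+1}$ be the inclusions of the factors. For $S\subseteq\{1,\dots,k\}$, define a homomorphism $A_S\colon G\to G'$ by setting $y_l=y$ for $l\in S\cup\{0\}$ and $y_l=e$ otherwise. Consider the following fields on $G'$:
\[
\eta=\prod_{l=1}^k\big(\psi_l(y_0)-\psi_l(y_l)\big)\,\iota_0g(y_0),\qquad
f_j^S=\sum_{l\in S\cup\{0\}}\iota_lf_j(y_0)\quad(2\le j\le k).
\]
The fields $f_j$ and $f_j^S$ are $A_S$-related. The field $\eta$ is $A_\emptyset$-related to $f_1$, and it is $A_S$-related to $0$ when $S\ne\emptyset$. Put $q(S)=p_{G'}(\eta,f_2^S,\dots,f_k^S)$. By~\eqref{e:nat},
\[
q(\emptyset)=\iota_0\,p_G(f_1,\dots,f_k),\qquad q(S)=0\quad\text{for }S\ne\emptyset.
\]
On the other hand,
\[
q(S)=\sum_{l_2,\dots,l_k\in S\cup\{0\}}p_{G'}\big(\eta,\iota_{l_2}f_2(y_0),\dots,\iota_{l_k}f_k(y_0)\big).
\]
Each tuple $(l_2,\dots,l_k)$ omits at least one of the indices $1,\dots,k$, so its contributions to $\sum_S(-1)^{|S|}q(S)$ cancel. This sum is therefore zero, which gives $q(\emptyset)=0$.
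\end{proof}

\subsection{Nilpotent groups}

\begin{proposition}\label{p:nil}
Every natural family $p$ of degree $k$ on $\mathcal N(\V)$ equals $p^\ell$ for a unique $\ell\in(P_\V)_k$.
\end{proposition}

\begin{proof}
Fix $c\ge k$. Let $\ee$ be the free algebra in $\V\cap\Nil_c$ on generators $\xi_1,\dots,\xi_k$, and let $E$ be its simply connected group. Both $\ee$ and $U(\ee)$ are graded by the degree in each generator. The linear functionals of finite jets at $e$ are the maps $\varphi\mapsto(u\varphi)(e)$ with $u\in U(\ee)$. By Lemma~\ref{l:jet} there is thus a unique tensor
\[
\Theta=\sum u_1\otimes\dots\otimes u_k\otimes u_0\in U(\ee)^{\otimes k}\otimes\ee
\]
such that, for all smooth scalar functions $\varphi_j$,
\begin{equation}\label{e:theta}
p_E(\varphi_1\xi_1,\dots,\varphi_k\xi_k)=\sum(u_1\varphi_1)(e)\cdots(u_k\varphi_k)(e)\,u_0.
\end{equation}

Let $A$ be the automorphism of $E$ with $dA\,\xi_j=t_j\xi_j$, where $t_j>0$. It relates $(\varphi_j\circ A)\xi_j$ to $t_j\varphi_j\xi_j$. Hence~\eqref{e:nat} gives $(dA)^{\otimes(k+1)}\Theta=t_1\cdots t_k\,\Theta$, so $\Theta$ has total degree one in each generator. We may therefore write
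\[
\Theta=\sum_\gamma\Theta_\gamma,\qquad\gamma\colon\{1,\dots,k\}\to\{0,1,\dots,k\},
\]
where $\Theta_\gamma$ is the component in which $\xi_j$ occurs in the factor $u_{\gamma(j)}$.

We claim that $\Theta_\gamma=0$ unless every $j$ reaches $0$ under iteration of $\gamma$. Suppose that the set $D$ of indices that never reach $0$ is nonempty. Let $R$ be the endomorphism of $E$ whose differential annihilates $\xi_j$ for $j\in D$ and fixes the other generators. In~\eqref{e:theta}, take $\varphi_j$ arbitrary for $j\in D$, and take $\varphi_j=\chi_j\circ R$ with $\chi_j$ arbitrary for $j\notin D$. Then $\varphi_j\xi_j$ is $R$-related to $0$ in the first case and to $\chi_j\xi_j$ in the second. By~\eqref{e:nat} and multilinearity, $dR$ annihilates~\eqref{e:theta}. This means that $\Pi\Theta=0$, where $\Pi$ acts as the identity on the factors $u_j$ with $j\in D$, and as $dR$ on all the others, including $u_0$. Now $\Pi$ acts on each component of $\Theta$ as either zero or the identity. It acts on $\Theta_\gamma$ as the identity, because $\gamma(D)\subseteq D$. This proves the claim.

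Each remaining $\Theta_\gamma$ is a linear combination of tensors $w_1\otimes\dots\otimes w_k\otimes\lambda$. Here $w_i$ is a word using each $\xi_j$ with $\gamma(j)=i$ once, and $\lambda$ is a Lie monomial using each $\xi_j$ with $\gamma(j)=0$ once. Regard $\gamma$ as the parent map of a forest with nodes colored $1,\dots,k$, and order the children of $i$ as in $w_i$. Let $\tau_j$ be the ordered tree formed by $j$ and its descendants. For fields $f_j=\varphi_jx_j$ on any group, with constant $x_j\in\g$, induction on the tree gives
\[
\F_f(\tau_j)=\prod_{i\in\tau_j}\big(w_i(x)\varphi_i\big)\;x_j,
\]
where $w_i(x)$ denotes the word $w_i$ with $x_1,\dots,x_k$ in place of $\xi_1,\dots,\xi_k$. Substituting $\tau_j$ for $\xi_j$ in $\lambda$ therefore produces a Lie monomial in colored trees whose elementary differential is $\prod_{i=1}^k(w_i(x)\varphi_i)\,\lambda(x)$. Let $\hat\ell$ be the sum of these Lie monomials, with the coefficients they have in $\Theta$.

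Let $G\in\mathcal N(\V)$ have class at most $c$. Given $x_1,\dots,x_k\in\g$, there is a homomorphism $A\colon E\to G$ with $dA\,\xi_j=x_j$. It relates $(\varphi_j\circ A)\xi_j$ to $f_j=\varphi_jx_j$. From~\eqref{e:nat} and~\eqref{e:theta} we obtain
\[
p_G(f_1,\dots,f_k)=\F_{(f_1,\dots,f_k)}(\hat\ell)(e).
\]
Both sides are multilinear, so this holds for arbitrary $f_j\in\X(G)$. Setting all $f_j$ equal and forgetting the colors gives an element $\ell\in P_k$ with $p_G=p_G^\ell$ on every such $G$.

Finally, the Lie algebra $P/P_{>k}$ has finite dimension and lies in $\V\cap\Nil_k$. By Lemma~\ref{l:real}, its simply connected group carries a field $f$ with $\F_f(x)(e)=x$ for all $x\in P_k$. Hence $\ell=p(f,\dots,f)$, so $\ell$ is unique and does not depend on $c$.
\end{proof}

\subsection{General Lie groups}

We need two classical results. The first is Ado's theorem: every finite-dimensional real Lie algebra has a faithful finite-dimensional representation, which for a nilpotent algebra can be chosen strictly triangular. In particular, simply connected nilpotent groups are matrix groups. The second is the first fundamental theorem for matrix invariants~\cite{Pr}: a multilinear function of $m$ real $n\times n$ matrices that is invariant under simultaneous conjugation is a linear combination of the functions
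\[
\tr_\sigma(M_1,\dots,M_m)=\prod_{\text{cycles }(j\;\sigma j\;\sigma^2j\,\cdots)\text{ of }\sigma}\tr(M_jM_{\sigma j}M_{\sigma^2j}\cdots),\qquad\sigma\in S_m.
\]

\begin{proposition}\label{p:rigid}
Let $p$ be a natural family on all connected Lie groups, or on all connected matrix groups. If $p$ vanishes on the simply connected nilpotent groups, then $p=0$.
\end{proposition}

\begin{proof}
We begin with the identity component $G=\GL_n^+$ of $\GL_n(\R)$. By Lemma~\ref{l:jet}, it suffices to consider fields
\begin{equation}\label{e:poly}
f_j(y)=\prod_{l=1}^{d_j}\tr\big(C_{jl}(y-1)\big)\,X_j,
\end{equation}
with constant matrices $C_{jl}$ and $X_j$, since these span all finite jets. Fix $d_1,\dots,d_k$ and put $m=1+k+\sum d_j$. Bordering the matrices with zeros produces fields on a larger general linear group, related to the given ones by the block inclusion. We may therefore assume $n\ge m$.

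The expression $T=\tr\big(C_0\,p_G(f_1,\dots,f_k)\big)$ is multilinear in the $m$ matrices $C_0$, $C_{jl}$ and $X_j$. List them as $M_1,\dots,M_m$, and let $I$ be the set of positions occupied by the $X_j$. Conjugation is an automorphism of $G$, so~\eqref{e:nat} shows that $T$ is invariant. Hence $T=\sum_\sigma c_\sigma\tr_\sigma$. Fix $\sigma$ and substitute the matrix units $M_i=E_{i,\sigma i}$. Then $\tr_\sigma=1$ and all the other $\tr_{\sigma'}$ vanish, so $T=c_\sigma$. There are two cases.

Suppose first that no cycle of $\sigma$ is contained in $I$, where fixed points count as cycles. The directed graph with edges $i\to\sigma i$, $i\in I$, is then acyclic. After reordering the basis, all the $X_j$ are strictly upper triangular. The fields~\eqref{e:poly} restrict to the unitriangular group, on which $p$ vanishes. By~\eqref{e:nat}, $c_\sigma=0$.

Suppose instead that a cycle $\Gamma$ of $\sigma$ is contained in $I$. Let $G_1\times G_2\subset G$ be the block diagonal subgroup, where $G_1$ and $G_2$ are the groups $\GL^+$ on the coordinates in $\Gamma$ and outside $\Gamma$. The matrices $M_i$ with $i\in\Gamma$ lie in $\g_1$. All the others, including $C_0$ and every $C_{jl}$, lie in $\g_2$. Thus the fields restrict to $G_1\times G_2$, where their scalar factors depend only on the second component. The projection onto $G_2$ relates each restricted field to a field on $G_2$, and this field is zero when $X_j\in\g_1$. At least one $X_j$ lies in $\g_1$. Applying~\eqref{e:nat} to the inclusion and to the projection shows that $p_G(f_1,\dots,f_k)\in\g_1$. Since $C_0\in\g_2$, we again have $c_\sigma=0$. This proves that $p$ vanishes on every $\GL_n^+$.

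Next let $G$ admit a homomorphism $A\colon G\to\GL_n^+$ with $dA$ injective. Near $e$ the map $A$ is an embedding. Given $f_j\in\X(G)$, we can thus choose smooth $f_j'\colon\GL_n^+\to dA(\g)$ such that $\tilde f_j=(dA)^{-1}f_j'\circ A$ agrees with $f_j$ near $e$. Lemma~\ref{l:jet} and~\eqref{e:nat} give
\[
dA\,p_G(f_1,\dots,f_k)=dA\,p_G(\tilde f_1,\dots,\tilde f_k)=p_{\GL_n^+}(f_1',\dots,f_k')=0.
\]
This covers all matrix groups and, by Ado's theorem, all simply connected groups. For any other connected group, pull the fields back to the universal cover and apply~\eqref{e:nat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:equi}]
Each $\Phi_\alpha$ is equivariant by~\eqref{e:related}, and the composition rule follows from~\eqref{e:comp}. Conversely, let $\Phi$ be equivariant, and let $p$ be the natural family of its $k$th coefficient. Proposition~\ref{p:nil}, with $\V=\Lie$ in case (i), gives a unique $\ell_k\in(P_\V)_k$ such that $p=p^{\ell_k}$ on $\mathcal N(\V)$. In case (i), Proposition~\ref{p:rigid} applied to $p-p^{\ell_k}$ extends this equality to the whole class. Thus $\phi_k^G(f)$ and $\F_f(\ell_k)$ agree at $e$ for all $f$. Both commute with left translations, so they agree everywhere. Hence $\Phi=\Phi_\alpha$ for the unique character $\alpha=\exp\sum_k\ell_k$.
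\end{proof}

It is natural to ask whether (ii) holds on all groups with Lie algebra in $\V$. The following example shows that it does not, so that (i) is not a formal consequence of the nilpotent case.

\begin{example}
Let $\V$ be the variety of metabelian algebras, those for which $[\g,\g]$ is abelian. For $x\in\g$, let $s(x)$ be the semisimple part of the restriction of $\ad x$ to $[\g,\g]$. These restrictions commute, so $s$ is linear. A linear map that intertwines two operators also intertwines their semisimple parts. Hence
\[
\phi_1(f)=f,\qquad\phi_4(f)=s(f)\big([f,f[f]]\big),\qquad\phi_k=0\quad\text{otherwise},
\]
defines an equivariant integrator on all metabelian groups. The coefficient $\phi_4$ vanishes on nilpotent groups. If it were $\F_f(\ell)$, Proposition~\ref{p:nil} would force $\ell=0$ in $P_\V$. But consider the two-dimensional group with $[x_1,x_2]=x_2$, and a field with $f(e)=x_1$ and $f[f](e)=x_2$. Then $\phi_4(f)(e)=x_2\neq0$.
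\end{example}

\subsection{Connections to Butcher theory and Crouch--Grossman methods}

Theorem~\ref{t:equi} interprets the dual of $\Omega$ as the restriction of an equivariant integrator from Lie groups to vector spaces. This restriction can be reversed without losing accuracy or the composition law.

\begin{corollary}
There is a group homomorphism that extends every B-series method to an equivariant integrator on all connected Lie groups, of the same order.
\end{corollary}

\begin{proof}
Use the section $s\colon Q_\Ab\to N$ from the proof of Theorem~\ref{t:hopf}(iii). It is a graded Hopf homomorphism fixing the one-node tree. It therefore maps characters to characters, fixes the exact flow, and preserves agreement up to any given order.
\end{proof}

Butcher showed that Runge--Kutta methods reproduce any B-series to any order~\cite[\S317]{Bu08}. Our last result is the analogue for equivariant integrators. Call a scheme \emph{of Crouch--Grossman type} if it is obtained from the identity map by finitely many applications of the rule
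\[
(\Psi_1,\Psi_2)\longmapsto\Big(y\mapsto\Psi_1(y)\exp\big(th\,f(\Psi_2(y))\big)\Big),\qquad t\in\R.
\]
These schemes are explicit and are defined for all $G$, $f$ and $h$.

\begin{corollary}
An integrator on all connected Lie groups is equivariant if and only if, for every $n$, it agrees modulo $h^{n+1}$ with a scheme of Crouch--Grossman type.
\end{corollary}

\begin{proof}
If $\Psi_1$ and $\Psi_2$ have characters $\alpha$ and $\beta$, then $hf\circ\Psi_2=\F_{hf}(B^+\beta)$, and the new scheme has the character $\alpha\exp(tB^+\beta)$. So all these schemes have Lie--Butcher series, which proves sufficiency. Their characters form a group $\Sigma$ under concatenation, containing $\exp(tB^+\beta)$ for all $\beta\in\Sigma$ and $t\in\R$.

By Theorem~\ref{t:equi}, it remains to show that $\Sigma$ attains every character up to order $n$. This is trivial for $n=0$, so assume it for $n$. The characters span $N/N_{>n}$, since the forest $\tau_1\cdots\tau_r$ is the coefficient of $t_1\cdots t_r$ in $\exp(t_1\tau_1)\cdots\exp(t_r\tau_r)$. Hence the elements $B^+\beta$, $\beta\in\Sigma$, span the trees modulo order greater than $n+1$. They therefore generate the Lie algebra $L/L_{>n+1}$, and their one-parameter subgroups generate its simply connected group. This is the group of characters truncated after order $n+1$.
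\end{proof}

% ===========================================================================
\section{Concluding remarks}
% ===========================================================================

We have identified $\Hn$ as the coordinate ring of the group of all equivariant Lie group integrators, a group whose definition involves no trees. The embedding of $\Hc$ is the first member of a family of split embeddings, one for each variety of Lie algebras, and these give the exact order conditions on products of copies of a given group.

The conclusion carries over to a manifold on which $G$ acts from the right. If a method is equivariant on groups and also commutes with the orbit maps $g\mapsto y\cdot g$, then its step from $y$ is determined by the field $g\mapsto f(y\cdot g)$ on $G$, so it has the same Lie--Butcher series on the manifold.

The results concern formal expansions, and we make no claim about convergence. We have also not classified the additional equivariant integrators that can exist on the non-nilpotent groups of a proper variety. The metabelian example suggests that they are governed by spectral data of the adjoint representation.

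\end{document}
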